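\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FRec}{\operatorname{FRec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\aco}{\operatorname{aco}}
\newcommand{\ldens}{\underline{\operatorname{dens}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Meagre and comeagre sets of frequently recurrent vectors]{Meagre and comeagre sets of frequently recurrent vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Baire category of the set of frequently recurrent vectors of a Banach space operator. This set is always meagre or comeagre. On a complex space, it is comeagre exactly when the unimodular eigenvectors span a dense subspace and no orbit is distributionally unbounded. We give an invertible operator on $l^p$ for which the set is comeagre although almost every vector fails to be recurrent. This answers in the negative a question of Bonilla, Grosse-Erdmann, L\'opez-Mart\'inez and Peris [J. Funct. Anal. 283 (2022)]. We also prove that an operator without distributionally unbounded orbits satisfies the Kreiss resolvent condition.
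\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a real or complex Banach space and $L(X)$ is the algebra of bounded operators on $X$.

A vector $x$ is \emph{recurrent} for $T\in L(X)$ if $\inf_{n\ge1}\|T^nx-x\|=0$. Bonilla, Grosse-Erdmann, L\'opez-Mart\'inez and Peris~\cite{BGLP} studied stronger properties, defined by the size of the return sets
\[\{n\ge 0:\|T^nx-x\|<\varepsilon\},\qquad \varepsilon>0.\]
The vector $x$ is \emph{uniformly recurrent} if all these sets have bounded gaps. It is \emph{frequently recurrent} if each of them has positive lower density, where
\[\ldens\,A=\liminf_{N\to\infty}\frac{\#(A\cap[0,N])}{N+1}.\]
The upper density is the corresponding upper limit. We write $\FRec(T)$ for the set of frequently recurrent vectors. It contains every \emph{frequently hypercyclic} vector, that is, every vector whose orbit visits each non-empty open set along a set of positive lower density.

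The frequently hypercyclic vectors of an operator always form a meagre set \cite{BR,GM,Moo}. For recurrence this cannot be true, as the identity shows, and the following facts are known.

\begin{theorem}[\cite{BGLP}]\label{known}
Let $T\in L(X)$.
\begin{enumerate}[\upshape (1)]
\item If $T$ has a dense orbit, then $\FRec(T)$ is meagre.
\item If $T$ is power bounded, then $\FRec(T)$ is closed.
\item If the uniformly recurrent vectors form a dense non-meagre set, then every vector is uniformly recurrent.
\end{enumerate}
\end{theorem}

The authors of \cite{BGLP} asked whether frequent recurrence obeys an alternative like the one in (3):\\

\noindent\emph{\textbf{Problem}: Is it true, for every operator $T$, that either $\FRec(T)=X$ or $\FRec(T)$ is meagre?}\\

As far as we know, this has remained open. Weaker forms of recurrence are known to behave irregularly. Aug\'e~\cite{Auge} constructed operators for which both the recurrent and the non-recurrent vectors have non-empty interior. L\'opez-Mart\'inez and Menet~\cite{LM} showed that the vectors whose return sets have positive upper Banach density may form a dense set which is not comeagre.

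Our starting point is the argument by which Menet~\cite[Theorem~2.3]{Menet} rules out frequently hypercyclic subspaces. He sums a series of small vectors, each of which makes the orbit large during almost all of some time window $[0,N]$. The resulting orbit is large on a set of upper density~$1$, which leaves no room for returns of positive lower density. We show that this construction is the only reason why a dense set $\FRec(T)$ can be meagre, and we describe the operators to which it cannot be applied.

In Section~\ref{meagre}, we introduce a function which detects whether such small vectors exist. When they do, $\FRec(T)$ is meagre and Haar null.

In Section~\ref{comeagre}, we prove that $\FRec(T)$ is a $G_\delta$ set in the remaining case. This leads to a negative answer to the Problem on every $l^p$, $1\le p<\infty$, and in particular on Hilbert space (Theorem~\ref{counter}).

In Section~\ref{charac}, we obtain the alternative that does hold: $\FRec(T)$ is always meagre or comeagre, and we characterize the second case by means of unimodular eigenvectors (Theorem~\ref{main}). Links between recurrence and eigenvectors were established by Grivaux and L\'opez-Mart\'inez~\cite{GL} for uniformly recurrent vectors in Hilbert spaces and for power bounded operators on reflexive spaces. Here the space is arbitrary and the operator need not be power bounded. Power boundedness is replaced by a resolvent estimate (Theorem~\ref{kreiss}).

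\section{Meagre sets of frequently recurrent vectors}\label{meagre}

For $T\in L(X)$ and $\lambda\ge1$, let
\[\psi_T(\lambda)=\sup_{\|x\|\le 1}\ \sup_{N\ge1}\ \frac{\#\{1\le n\le N:\|T^nx\|>\lambda\}}{N}.\]
The function $\psi_T$ is non-increasing. By homogeneity, if $\delta>0$ and $\|y\|\le\delta$, then
\begin{equation}\label{basic}
\#\{0\le n\le N:\|T^ny\|>\lambda\delta\}\le\psi_T(\lambda)N\qquad(N\ge0).
\end{equation}
We say that $T$ is \emph{bounded in density} if $\psi_T(\lambda)\to0$ as $\lambda\to\infty$.

\begin{lemma}\label{submult}
For $\lambda,\lambda'\ge1$ we have $\psi_T(\lambda\lambda')\le\psi_T(\lambda)\psi_T(\lambda')$. Hence either $\psi_T\equiv1$ or $T$ is bounded in density. In the second case, $\|T^n\|$ grows at most polynomially.
\end{lemma}

\begin{proof}
Let $\|x\|\le1$ and $N\ge1$. Split $\{1\le n\le N:\|T^nx\|>\lambda\}$ into maximal intervals $[k+1,k+l]$. For each of them we have $\|T^kx\|\le\lambda$, also when $k=0$. By \eqref{basic}, such an interval contains at most $\psi_T(\lambda')l$ integers $n$ with $\|T^nx\|>\lambda\lambda'$. The lengths $l$ add up to at most $\psi_T(\lambda)N$, which proves the inequality and the alternative.

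If $\psi_T(\lambda)\le1/2$, then $\psi_T(\lambda^k)\le2^{-k}$. For $N<2^k$, the left-hand side of \eqref{basic} with $\lambda^k$ in place of $\lambda$ is then less than $1$. Thus $\|T^N\|\le\lambda^k$ whenever $N<2^k$.
\end{proof}

The orbit of $x$ is \emph{distributionally unbounded} if $\{n:\|T^nx\|>C\}$ has upper density $1$ for every $C>0$. Let $D(T)$ be the set of such vectors. It is disjoint from $\FRec(T)$. It is also a $G_\delta$ set, since
\[D(T)=\bigcap_{k\ge1}\bigcup_{N\ge k}\Big\{x:\#\{1\le n\le N:\|T^nx\|>k\}>\Big(1-\frac1k\Big)N\Big\}.\]
Recall that a subset of a separable space $X$ is \emph{Haar null} if it lies in a Borel set all of whose translates are null for one fixed Borel probability measure.

The part of the next theorem which concerns Baire category is essentially due to Bernardes, Bonilla, M\"uller and Peris~\cite[Proposition~8]{BBMP}. We prove it with the series of~\cite{Menet}. There, later terms are kept from cancelling earlier ones by choosing them in suitable subspaces of finite codimension. We use random coefficients instead, which also gives the statement on measure.

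\begin{theorem}\label{hump}
If $T$ is bounded in density, then $D(T)$ is empty. Otherwise $D(T)$ is comeagre and, when $X$ is separable, its complement is Haar null.
\end{theorem}

\begin{proof}
The first assertion follows from \eqref{basic}. Suppose that $\psi_T\equiv1$. For each $k\ge1$, we can find $y_k$ with $\|y_k\|\le2^{-k}$ and $N_k\ge1$ such that
\begin{equation}\label{window}
\|T^ny_k\|>k2^{k+1}
\end{equation}
for all but at most $2^{-k}N_k$ integers $n\in[1,N_k]$. Since $T$ is bounded, this forces $N_k\to\infty$.

Let $(t_k)$ be independent random variables, uniformly distributed on $[0,1]$. Fix $k_0\ge1$ and $x\in X$, and put $\xi=\sum_{k\ge k_0}t_ky_k$. Suppose that $k\ge k_0$ and that $n$ satisfies \eqref{window}. Once the variables $t_j$, $j\ne k$, are fixed, the values of $t_k$ for which $\|T^n(x+\xi)\|\le k$ form a set of diameter at most $2k/\|T^ny_k\|\le2^{-k}$. Therefore
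\[Z_k:=\frac{\#\{1\le n\le N_k:\|T^n(x+\xi)\|\le k\}}{N_k}\]
has expectation at most $2^{1-k}$. It follows that almost surely $Z_k\to0$, and so $x+\xi\in D(T)$.

As $x$ and $k_0$ are arbitrary and $\|\xi\|\le2^{1-k_0}$, the $G_\delta$ set $D(T)$ is dense. Moreover, the law of $\xi$ vanishes on every translate of $X\setminus D(T)$.
\end{proof}

\begin{corollary}\label{cormeagre}
If $T$ is not bounded in density, then $\FRec(T)$ is meagre, and it is Haar null when $X$ is separable. In particular, the frequently hypercyclic vectors of an operator on a separable Banach space form a Haar null set.
\end{corollary}

\begin{proof}
The first assertion holds because $\FRec(T)\cap D(T)=\emptyset$. If $x$ is frequently hypercyclic, then $\alpha=\ldens\{n:\|T^nx\|>1\}$ is positive and the orbit of $x$ contains arbitrarily small vectors. Applying \eqref{basic} to these vectors gives $\psi_T(\lambda)\ge\alpha$ for all $\lambda$, so that $T$ is not bounded in density.
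\end{proof}

\section{Comeagre sets of frequently recurrent vectors}\label{comeagre}

When the construction of Section~\ref{meagre} is not available,  a small perturbation of a vector destroys only a small proportion of its returns.

\begin{theorem}\label{gdelta}
If $T$ is bounded in density, then $\FRec(T)$ is a $G_\delta$ set. In particular, it is comeagre as soon as it is dense.
\end{theorem}

\begin{proof}
For $j\ge1$, let $O_j$ be the interior of
\[\big\{z\in X:\ldens\{n:\|T^nz-z\|<3/j\}>0\big\}.\]
Clearly $\bigcap_jO_j\subset\FRec(T)$. Conversely, let $x\in\FRec(T)$ and $j\ge1$. The set $A=\{n:\|T^nx-x\|<1/j\}$ has lower density $\alpha>0$. Choose $\lambda\ge1$ with $\psi_T(\lambda)<\alpha$, and let $\|y\|\le1/(j\lambda)$. By \eqref{basic}, the set of $n\in A$ with $\|T^ny\|\le1/j$ has lower density at least $\alpha-\psi_T(\lambda)>0$. For these $n$ we have $\|T^n(x+y)-(x+y)\|<3/j$. Hence $x\in O_j$.
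\end{proof}

Our examples are direct sums of weighted cyclic shifts. The weights are periodic versions of those used in \cite[Theorem~2.1]{BeBMP} to produce absolutely Ces\`aro bounded shifts which are not power bounded.

Let $1\le p<\infty$, and let $(d_k)_{k\ge1}$ and $(L_k)_{k\ge1}$ be integers with $1\le L_k\le d_k$. We define
\[\omega_k(j)=\big(L_k+\dist(j,d_k\Z)\big)^{-1/2}\qquad(j\in\Z).\]
Let $X$ be the space of scalar families $x=(x_{k,j})$, with $k\ge1$ and $j\in\Z/d_k\Z$, such that
\[\|x\|^p=\sum_{k,j}|x_{k,j}|^p\,\omega_k(j)<\infty.\]
It is isometric to $l^p$. With $e_{k,j}$ denoting the coordinate vectors, we set
\begin{equation}\label{shift}
Te_{k,j}=e_{k,j+1}.
\end{equation}
Consecutive weights differ by a factor of at most $\sqrt2$, so $T$ is bounded and invertible.

\begin{lemma}\label{average}
For all $k$, $j$ and $N\ge1$,
\[\frac1N\sum_{n=1}^N\omega_k(j+n)\le12\,\omega_k(j).\]
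Consequently, the operator \eqref{shift} is bounded in density and $\FRec(T)$ is comeagre.
\end{lemma}

\begin{proof}
Put $a=L_k+\dist(j,d_k\Z)$, so that $\omega_k(j)=a^{-1/2}$ and $a\le2d_k$. If $N\le a/2$, every term of the sum is at most $(a/2)^{-1/2}$.

If $N>a/2$, let $M=\min(N,d_k)$ and note that $M\ge a/2$. Any $M$ consecutive integers are distinct modulo $d_k$, and at most two residues lie at a given distance from $d_k\Z$. The sum of $\omega_k$ over these integers is thus at most $2\sum_{i=1}^Mi^{-1/2}\le4\sqrt M$. Since $[j+1,j+N]$ is covered by at most $2N/M$ intervals of $M$ integers, the average is at most $8M^{-1/2}\le12a^{-1/2}$.

Now $\|T^nx\|^p=\sum_{k,j}|x_{k,j}|^p\omega_k(j+n)$. Hence $\frac1N\sum_{n=1}^N\|T^nx\|^p\le12\|x\|^p$ and $\psi_T(\lambda)\le12\lambda^{-p}$. The finitely supported vectors are periodic and dense, so Theorem~\ref{gdelta} applies.
\end{proof}

It remains to choose the periods so that every time $n\ge1$ can be spoiled by a single coordinate of very small norm.

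\begin{theorem}\label{counter}
For $1\le p<\infty$, there is an invertible operator $T$ on $l^p$ such that $\FRec(T)$ is comeagre and the set of recurrent vectors is Haar null. In particular, $\FRec(T)$ is neither meagre nor the whole space.
\end{theorem}

\begin{proof}
Take $d_k=2^k$ and $L_k=1$. By Lemma~\ref{average}, $\FRec(T)$ is comeagre. For $x\in X$, let
\[\Delta_k(x)=x_{k,2^{k-1}}-x_{k,0}.\]
Every $n\ge1$ is an odd multiple of $2^{k-1}$ for some $k\ge1$. For this $k$ we have $(T^nx)_{k,0}=x_{k,2^{k-1}}$. As $\omega_k(0)=1$, we get $\|T^nx-x\|\ge|\Delta_k(x)|$. Therefore
\begin{equation}\label{noreturn}
\inf_{n\ge1}\|T^nx-x\|\ge\inf_{k\ge1}|\Delta_k(x)|.
\end{equation}
The norms $\|e_{k,2^{k-1}}\|=(1+2^{k-1})^{-1/(2p)}$ decrease geometrically. Thus $\sum_ke_{k,2^{k-1}}$ belongs to $X$, and \eqref{noreturn} shows that this vector is not recurrent.

More generally, let $\xi=\sum_kk^2t_ke_{k,2^{k-1}}$, with $(t_k)$ as in the proof of Theorem~\ref{hump}, and fix $x\in X$. The scalar $\Delta_k(x+\xi)=\Delta_k(x)+k^2t_k$ is almost surely non-zero, and its modulus is at most $1$ with probability at most $2/k^2$. By the Borel--Cantelli lemma, $\inf_k|\Delta_k(x+\xi)|>0$ almost surely. So $x+\xi$ is almost surely not recurrent. The recurrent vectors form a $G_\delta$ set, which is therefore Haar null.
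\end{proof}

Theorem~\ref{known}(3) rests on the fact that a non-meagre set of uniformly recurrent vectors forces power boundedness. For frequent recurrence, even the equality $\FRec(T)=X$ does not.

\begin{example}[\textbf{Every vector is frequently recurrent, but some orbits are unbounded}]\label{allvectors}
Take $d_k=(k+1)!$ and $L_k=k!$. The operator \eqref{shift} is not power bounded, because
\[\|T^{d_k/2}\|^p\ge\frac{\omega_k(0)}{\omega_k(d_k/2)}=\Big(1+\frac{k+1}2\Big)^{1/2}.\]
Fix $m\ge1$ and let $q=d_m$. For $k>m$ we have $L_k\ge q$, so that $\omega_k(j)\le\sqrt2\,\omega_k(j-i)$ for $0\le i<q$. Lemma~\ref{average} then yields
\[\frac1N\sum_{n=1}^N\omega_k(j+nq)\le\frac{\sqrt2}{Nq}\sum_{l=1}^{Nq}\omega_k(j+l)\le17\,\omega_k(j).\]
Let $x\in X$, and let $x'$ be the part of $x$ carried by the blocks $k>m$. Since $T^q$ is the identity on the other blocks, $T^{nq}x-x=T^{nq}x'-x'$. By the last inequality, $\|T^{nq}x'\|^p\le34\|x'\|^p$ for at least half of the integers $n\in[1,N]$, whatever $N$ is. Hence
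\[\ldens\{n:\|T^nx-x\|\le35\|x'\|\}\ge\frac1{2q}.\]
As $x'\to0$ when $m\to\infty$, we conclude that $\FRec(T)=X$. \hfill$\square$
\end{example}

\section{Characterization of the comeagre case}\label{charac}

Unless stated otherwise, $X$ is now complex and $T$ is bounded in density. We aim to show that $\FRec(T)$ lies in the closed linear span $\mathcal E(T)$ of the eigenvectors associated with eigenvalues of modulus $1$.

Eigenvectors are usually obtained by averaging an orbit, but here the averages of $\|T^nx\|$ may be unbounded. Indeed, Li and Li~\cite{LiLi}, who study the growth of powers of these operators under the name of mean-L-stable operators, have constructed a densely mean Li--Yorke chaotic operator which is not distributionally chaotic. Such an operator is bounded in density without being absolutely Ces\`aro bounded. We will instead average twice. The exceptional times can then be controlled by their density alone.

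By Lemma~\ref{submult}, the series
\[R(z)=(I-zT)^{-1}=\sum_{n\ge0}z^nT^n\]
converges for $|z|<1$. Since $R(z)^2=\sum_n(n+1)z^nT^n$, we have
\begin{equation}\label{integral}
R(z)=\int_0^1R(tz)^2\,dt,\qquad\text{while}\qquad\int_0^1\frac{dt}{(1-t|z|)^2}=\frac1{1-|z|}.
\end{equation}
The operator $T$ satisfies the \emph{Kreiss condition} if
\[K(T):=\sup_{|z|<1}(1-|z|)\|R(z)\|<\infty;\]
see \cite{CCEL} for background.

Let $\mathcal B$ be the closed unit ball of $l^\infty(\Z_+)$. For $0<r<1$, $E\subset\Z_+$ and $u\in\mathcal B$, we put
\[\mu_r(E)=(1-r)\sum_{n\in E}r^n,\qquad M_r(u)=(1-r)\sum_{n\ge0}u_nr^nT^n.\]
Then $\mu_r$ is a probability measure and $\mu_r(E)=(1-r)^2\sum_{N\ge0}r^N\#(E\cap[0,N])$. It follows that $\liminf_{r\to1}\mu_r(E)\ge\ldens\,E$. It also follows that $\mu_r(E)\le\eta$ for all $r$ if $\#(E\cap[0,N])\le\eta(N+1)$ for all $N$. In particular, \eqref{basic} gives
\begin{equation}\label{abel}
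\mu_r\{n:\|T^ny\|>\lambda\delta\}\le\psi_T(\lambda)\qquad\text{whenever }\|y\|\le\delta.
\end{equation}

\begin{lemma}\label{hankel}
Let $u,v\in\mathcal B$ be supported by $E_1$ and $E_2$ respectively, let $0<r<1$ and $s=\sqrt r$. For all $x\in X$ and $\varphi\in X^*$,
\begin{equation}\label{scalar}
|\varphi(M_r(u)M_r(v)x)|\le2\sqrt{\mu_r(E_1)\mu_r(E_2)}\ (1-s)\max_{|z|=s}|\varphi(R(z)x)|.
\end{equation}
Moreover, if the complements $G^c$, $H^c$ of two subsets $G$, $H$ of $\Z_+$ satisfy $\mu_r(G^c)\le\eta$ and $\mu_r(H^c)\le\eta$, then
\begin{equation}\label{remove}
\|M_r(u)M_r(v)-M_r(u\one_H)M_r(v\one_G)\|\le4K(T)\sqrt\eta.
\end{equation}
\end{lemma}

\begin{proof}
Let $f(\theta)=\sum_nu_ns^ne^{in\theta}$ and $g(\theta)=\sum_nv_ns^ne^{in\theta}$. Termwise integration gives
\[\varphi(M_r(u)M_r(v)x)=(1-r)^2\int_0^{2\pi}f(\theta)g(\theta)\,\varphi(R(se^{-i\theta})x)\,\frac{d\theta}{2\pi}.\]
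By Parseval's identity, $\|f\|_2^2\le\mu_r(E_1)/(1-r)$ and $\|g\|_2^2\le\mu_r(E_2)/(1-r)$. We obtain \eqref{scalar} from the Cauchy--Schwarz inequality and from $1-r\le2(1-s)$.

Thus $\|M_r(u)M_r(v)\|\le2K(T)\sqrt{\mu_r(E_1)\mu_r(E_2)}$. To get \eqref{remove}, apply this bound to each term of the difference, which is equal to
\[M_r(u)M_r(v\one_{G^c})+M_r(u\one_{H^c})M_r(v\one_G).\qedhere\]
\end{proof}

\begin{theorem}\label{kreiss}
An operator on a complex Banach space with no distributionally unbounded orbit satisfies the Kreiss condition. More precisely, if $\psi_T(\lambda)\le1/64$, then $K(T)\le2\lambda^2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{hump}, it suffices to prove the second assertion. Assume first that $K=K(T)$ is finite. Let $\|x\|\le1$ and $z=r\gamma$, with $0<r<1$ and $|\gamma|=1$. For $u=(\gamma^n)_n$ we have $M_r(u)=(1-r)R(z)$. Define successively
\[G=\{n:\|T^nx\|\le\lambda\},\qquad y=M_r(u\one_G)x,\qquad H=\{n:\|T^ny\|\le\lambda^2\}.\]
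Then $\|y\|\le\lambda$ and $\|M_r(u\one_H)y\|\le\lambda^2$. By \eqref{abel}, both $\mu_r(G^c)$ and $\mu_r(H^c)$ are at most $1/64$. Hence \eqref{remove} gives
\[(1-|z|)^2\|R(z)^2x\|\le\lambda^2+\frac K2,\]
and this inequality is obvious for $z=0$. Integrating it as in \eqref{integral}, we find $K\le\lambda^2+K/2$, that is, $K\le2\lambda^2$.

In general, let $0<\rho<1$. The spectral radius of $\rho T$ is less than $1$, so $K(\rho T)$ is finite. Also $\psi_{\rho T}\le\psi_T$. By the first case, $(1-|z|)\|R(\rho z)\|\le2\lambda^2$ for $|z|<1$, and we let $\rho$ tend to $1$.
\end{proof}

We next show that a frequently recurrent orbit spends most of its time near a finite set. The covering in the proof is the one behind Hindman's observation~\cite{Hindman} that finitely many translates of a set of positive upper Banach density almost fill arbitrarily long intervals.

\begin{lemma}\label{tight}
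Let $x\in\FRec(T)$ and $\eta>0$. There is a finite subset $F$ of the orbit of $x$ such that
\[\mu_r\{n:\dist(T^nx,F)>\eta\}\le\eta\qquad\text{for all }0<r<1.\]
\end{lemma}

\begin{proof}
We may suppose that $\eta<1$. Let $\varepsilon=\eta/4$, choose $\lambda$ with $\psi_T(\lambda)\le\varepsilon$, and put $A=\{m\ge0:\|T^mx-x\|\le\varepsilon/\lambda\}$. By \eqref{basic}, for $m\in A$ and $N\ge1$,
\begin{equation}\label{shadow}
\#\{0\le k<N:\|T^{m+k}x-T^kx\|>\varepsilon\}\le\varepsilon N.
\end{equation}
Let $a(N)$ be the largest number of points of $A$ among $N$ consecutive integers. The sequence $a$ is subadditive, so $a(N)/N$ converges to its infimum $\beta$, and $\beta\ge\ldens\,A>0$. Fix $L$ with $a(L)\le(1+\varepsilon)\beta L$, and let $F_0=\{x,Tx,\dots,T^{L-1}x\}$.

Let $N\ge1$. Choose an interval $J=[m,m+N)$ containing $a(N)\ge\beta N$ points of $A$. After moving it to the right, we may assume that $m\in A$. Proceeding from left to right, cover $A\cap J$ by disjoint intervals $[m_i,m_i+L)$, $1\le i\le t$, with $m_i\in A\cap J$. Each of them contains at most $(1+\varepsilon)\beta L$ points of $A$, and only the last one can extend beyond $J$. Therefore
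\[(1-\varepsilon)N\le tL\le N+L,\]
and at most $\varepsilon N+L$ points of $J$ are not covered.

By \eqref{shadow}, each interval $[m_i,m_i+L)$ contains at most $\varepsilon L$ integers $n$ with $\dist(T^nx,F_0)>\varepsilon$. Hence $J$ contains at most $2\varepsilon N+2L$ such integers. Applying \eqref{shadow} once more, to $m$ and $N$, we obtain
\[\#\{0\le k<N:\dist(T^kx,F_0)>2\varepsilon\}\le3\varepsilon N+2L.\]
The right-hand side is at most $\eta N$ when $N\ge2L/\varepsilon$. The set $F=\{T^kx:0\le k<2L/\varepsilon\}$ contains $F_0$, and so $\#\{0\le k<N:\dist(T^kx,F)>\eta\}\le\eta N$ for every $N\ge1$. This gives the estimate for $\mu_r$.
\end{proof}

For a finite set $F$, we denote by $\aco F$ its absolutely convex hull, which is compact.

\begin{lemma}\label{compact}
If $x\in\FRec(T)$, then $\{M_r(u)M_r(v)x:0<r<1,\ u,v\in\mathcal B\}$ is relatively compact.
\end{lemma}

\begin{proof}
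Let $\eta>0$ and choose $\lambda\ge1$ with $\psi_T(\lambda)\le\eta/2$. By Lemma~\ref{tight}, there is a finite subset $F$ of the orbit of $x$ such that
\[G=\{n:\dist(T^nx,F)\le\eta/\lambda\}\]
satisfies $\mu_r(G^c)\le\eta$ for all $r$. The points of $F$ are frequently recurrent too. Applying Lemma~\ref{tight} to each of them with $\eta/(2\#F)$ in place of $\eta$, we get a finite set $F'$ such that
\[H_0=\{n:\dist(T^nf,F')\le\eta\text{ for all }f\in F\}\]
satisfies $\mu_r(H_0^c)\le\eta/2$ for all $r$.

Now fix $r$, $u$ and $v$. We can write $M_r(v\one_G)x=y+e$ with $y\in\aco F$ and $\|e\|\le\eta/\lambda$. Let $H=\{n\in H_0:\|T^ne\|\le\eta\}$. By \eqref{abel}, $\mu_r(H^c)\le\eta$. For $n\in H$, the vector $T^n(y+e)$ is within $2\eta$ of $\aco F'$. The same is then true of $M_r(u\one_H)(y+e)$, and \eqref{remove} yields
\[\dist\big(M_r(u)M_r(v)x,\aco F'\big)\le2\eta+4K(T)\sqrt\eta\,\|x\|.\]
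The set $F'$ does not depend on $r$, $u$, $v$, and $K(T)$ is finite by Theorem~\ref{kreiss}. As $\eta$ is arbitrary, our set is totally bounded.
\end{proof}

\begin{theorem}\label{eigen}
Let $X$ be a complex Banach space and let $T\in L(X)$ have no distributionally unbounded orbit. Then $\FRec(T)\subset\mathcal E(T)$.
\end{theorem}

\begin{proof}
Let $x\in\FRec(T)$, and let $\varphi\in X^*$ satisfy $\|\varphi\|=1$ and $\varphi(x)=3\varepsilon>0$. By the Hahn--Banach theorem, it is enough to find $w\in\mathcal E(T)$ with $\varphi(w)\ne0$.

The set $A=\{n:\|T^nx-x\|<\varepsilon\}$ has lower density $\alpha>0$. Choose $\lambda$ with $\psi_T(\lambda)\le\alpha/4$. The set $G=\{n:\|T^nx-x\|<\varepsilon/\lambda\}$ has lower density $\beta>0$. For $r$ close enough to $1$, we have $\mu_r(A)\ge\alpha/2$ and $\mu_r(G)\ge\beta/2$. For such an $r$, write
\[M_r(\one_G)x=\mu_r(G)(x+e),\qquad\|e\|\le\varepsilon/\lambda,\]
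and let $H=\{n\in A:\|T^ne\|\le\varepsilon\}$. By \eqref{abel}, $\mu_r(H)\ge\alpha/4$. For $n\in H$ we have $\|T^n(x+e)-x\|<2\varepsilon$, and thus $\operatorname{Re}\varphi(T^n(x+e))\ge\varepsilon$. Consequently
\[\operatorname{Re}\varphi\big(M_r(\one_H)M_r(\one_G)x\big)\ge\varepsilon\,\mu_r(H)\mu_r(G)\ge\frac{\varepsilon\alpha\beta}8.\]
By \eqref{scalar}, $(1-|z|)\varphi(R(z)x)$ does not tend to $0$ as $|z|\to1$.

Neither does $(1-|z|)^2\varphi(R(z)^2x)$. Otherwise, for every $\kappa>0$, there would be a constant $C_\kappa$ with $|\varphi(R(z)^2x)|\le C_\kappa+\kappa(1-|z|)^{-2}$ on the unit disk. Then \eqref{integral} would give $|\varphi(R(z)x)|\le C_\kappa+\kappa(1-|z|)^{-1}$, contrary to what we have just seen.

We can therefore choose points $z_k$ with $|z_k|\to1$ such that the vectors
\[w_k=(1-|z_k|)^2R(z_k)^2x\]
satisfy $\inf_k|\varphi(w_k)|>0$. These vectors belong to the set considered in Lemma~\ref{compact}. Along a subsequence, $w_k\to w$ and $z_k\to\gamma$, where $\varphi(w)\ne0$ and $|\gamma|=1$. By Theorem~\ref{kreiss},
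\[\|w_k-z_kTw_k\|=(1-|z_k|)^2\|R(z_k)x\|\le K(T)(1-|z_k|)\|x\|\longrightarrow0.\]
Hence $Tw=\overline\gamma w$ and $w\in\mathcal E(T)$.
\end{proof}

We now drop the standing assumptions of this section and combine the preceding results.

\begin{theorem}\label{main}
For every operator $T$ on a real or complex Banach space $X$, the set $\FRec(T)$ is meagre or comeagre. If $X$ is complex, the following assertions are equivalent:
\begin{enumerate}[\upshape (1)]
\item $\FRec(T)$ is not meagre;
\item $\FRec(T)$ is a dense $G_\delta$ set;
\item $T$ has no distributionally unbounded orbit and $\mathcal E(T)=X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be complex. Baire's theorem gives (2)$\Rightarrow$(1). If (1) holds, then $T$ is bounded in density by Corollary~\ref{cormeagre}, and $D(T)=\emptyset$. By Theorem~\ref{eigen}, the closed subspace $\mathcal E(T)$ is not meagre, so it equals $X$. This proves (3).

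Assume (3). A finite sum of unimodular eigenvectors is uniformly recurrent, because every point of a finite-dimensional torus returns to each of its neighbourhoods with bounded gaps under a rotation. Thus $\FRec(T)$ is dense, and (2) follows from Theorems~\ref{hump} and~\ref{gdelta}.

Finally, let $X$ be real and suppose that $\FRec(T)$ is not meagre. Then $T$ is bounded in density and $\FRec(T)$ spans a dense subspace of $X$. The complexification $\widetilde T$ acts as $T\oplus T$ on $\widetilde X=X\oplus iX$, so it is bounded in density as well. By Theorem~\ref{eigen}, $\mathcal E(\widetilde T)$ contains $\FRec(T)$, and hence $\mathcal E(\widetilde T)=\widetilde X$. It follows as above that $\FRec(\widetilde T)$ is dense in $\widetilde X$. The real part of a vector of $\FRec(\widetilde T)$ belongs to $\FRec(T)$. Therefore $\FRec(T)$ is dense in $X$, and it is comeagre by Theorem~\ref{gdelta}.
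\end{proof}

By Theorem~\ref{main}, the alternative proposed in \cite{BGLP} becomes true on Banach spaces once the whole space is replaced by a dense $G_\delta$ set. Theorem~\ref{counter} shows that this set may nevertheless be Haar null. The Problem was raised for operators on Fr\'echet spaces, so Theorem~\ref{counter} answers it in that generality. Our proof of Theorem~\ref{main}, however, is confined to Banach spaces, since Lemma~\ref{submult} measures a vector and its iterates with the same norm. This leaves the following question.\\

\noindent\textbf{Question 1}: Is the set of frequently recurrent vectors of an operator on a Fr\'echet space always meagre or comeagre?

\end{document}
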